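# Beyond the Chasm: Subquadratic Counting of All Patterns on up to Twelve Vertices in Degenerate Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In graphs of bounded degeneracy, patterns on at most five vertices can be counted in linear time, and this conditionally fails from six vertices on. Paul-Pena and Seshadhri obtained time $\tilde O(n^{5/3})$ for up to nine vertices and conjectured that ten vertices require quadratic time. We refute this conjecture: every pattern on at most **twelve** vertices can be counted in truly subquadratic time. We obtain $O(n^{1.579})$ for nine vertices and $O(n^{1.704})$ for ten. The latter bound also holds for every fixed pattern with independence number at most four. Finally, we improve the $O(m\kappa^3)$ bound of Bera, Pashanasangi and Seshadhri for five-vertex patterns to $O(m\kappa^{2.372})$.

## 1. Introduction

Let $G$ have $n$ vertices, $m$ edges and degeneracy $\kappa\ge1$. The problem SUB-CNT$_k$ asks for the number of copies in $G$ of every $k$-vertex pattern.

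### Previous results

Building on Chiba and Nishizeki [CN85], Bera, Pashanasangi and Seshadhri [BPS20] solved SUB-CNT$_k$ in expected time $O(m\kappa^{k-2})$ for $k\le5$. They also showed that, under the Triangle Detection Conjecture, near-linear time is impossible for $k\ge 6$, even when $\kappa=2$. The patterns countable in near-linear time were later characterized [BPS21, BGL+22].

The best bounds known to us beyond this chasm, for constant $\kappa$, are the following.

* Bressan [Bre21] obtains time $\tilde O(n^\tau)$, where $\tau$ is an integer called the DAG treewidth.
* Paul-Pena and Seshadhri [PS25] obtain $\tilde O(n^{5/3})$ for $k\le9$. They conjecture that a certain hypergraph $\mathcal H_\triangle$ cannot be counted in time $o(m^2)$. They prove that this conjecture rules out time $f(\kappa)\,o(n^2)$ for $k=10$.
* Komarath, Kumar and Pareek [KKP25] obtain $O(n^2)$ for $k\le11$, and give a twelve-vertex pattern of DAG treewidth three. They also give conditional evidence for the conjecture when it is restricted to combinatorial algorithms.

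### New results

Fix $\omega\in[2,2.4]$ such that $r\times r$ integer matrices can be multiplied with $r^{\omega+o(1)}$ operations. One may take $\omega<2.372$ [ADV+25]. We use the word RAM, and hidden constants depend on the pattern.

**Theorem 1.** Let $H$ be a fixed graph on $k$ vertices. The numbers of copies and of induced copies of $H$ in $G$ can be computed deterministically in time $\kappa^{O(1)}\cdot O(n^{c})$, where:

* **(a)** $c$ is any constant above $2-1/\omega$, if $k\le 9$;
* **(b)** $c$ is any constant above $2-1/(\omega+1)$, if $k\le10$ or $H$ has independence number at most four;
* **(c)** $c=2-\varepsilon_0$ for an absolute constant $\varepsilon_0>0$, if $k\le12$.

By the implication proved in [PS25], part (b) refutes their conjecture.

**Theorem 2.** For connected $G$ and every $\varepsilon>0$, SUB-CNT$_5$ can be solved in expected time $O(m\kappa^{\omega+\varepsilon})$. The (not necessarily induced) copies of every connected five-vertex pattern other than $K_5$ can be counted in expected time $O(m\kappa^2)$, without matrix multiplication.

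| Pattern size | Previously | This paper |
|---|---|---|
| 5 | $O(m\kappa^3)$ [BPS20] | $O(m\kappa^{2.372})$ |
| 8, 9 | $\tilde O(n^{5/3})$ [PS25] | $O(n^{1.579})$ |
| 10 | $O(n^2)$ [KKP25], conjectured optimal | $O(n^{1.704})$ |
| 11 | $O(n^2)$ [KKP25] | $O(n^{2-\varepsilon_0})$ |
| 12 | DAG treewidth gives at best $n^3$ [KKP25] | $O(n^{2-\varepsilon_0})$ |

With the recently announced bound $\omega\le 9/4$ [Ope26], the thresholds in (a) and (b) become $14/9$ and $22/13$. We do not rely on that bound. The constant $\varepsilon_0$ comes from a compactness argument, and we do not estimate it. The case $k=13$ remains open.

### Method and credit

We reduce counting to evaluating small sum-product queries, as in [Bre21, BLR23, PS25]. We then regularize the input, following Marx [Mar13], so that its degrees are described by a submodular function. Measuring joins and matrix products by such a function is due to Abo Khamis, Hu and Suciu [AHS25], who treat Boolean queries. We split only the input tables, so exact counts add up.

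The new part is the structural analysis in Sections 4 and 5. It shows that whenever ordinary variable elimination is slow on a small query, the degrees force matrices dense enough for fast multiplication to help.

## 2. From patterns to queries

A *query* $Q$ consists of a finite set $V$ of variables and a finite multiset of subsets of $V$, called *edges*, that cover $V$. Its *size* is the number of variables plus the number of edges. The *degree* of a variable is the number of edges containing it. We write $xy$ for $\{x,y\}$ and $E+x$ for $E\cup\{x\}$.

An *instance* with parameter $N$ gives, for each edge $E$, an integer-valued *table* $R_E$ on the assignments to $E$. Each table is presented as a list of at most $N$ nonzero entries, each of $O(\log N)$ bits. The *value* of the instance is
$$\sum_{\phi}\ \prod_E R_E(\phi|_E),$$
where $\phi$ ranges over the assignments to $V$. Let $c(Q)$ be the infimum of all $c\ge1$ for which the value can be computed in time $O(N^c)$.

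**Lemma 3.** Let $H$ have $k$ vertices and independence number $\alpha$. The number of copies, or of induced copies, of $H$ in $G$ is a fixed linear combination of values of queries with size at most $k$ and at most $\alpha$ edges. The instances have $N=O(n\kappa^{k})$ and can be built in time $\tilde O(N)$.

*Proof.* By inclusion–exclusion, both counts are linear combinations of homomorphism counts $\hom(H',G)$, where $H'$ arises from $H$ by adding edges and identifying vertices (see [CDM17]). Neither operation increases the number of vertices or the independence number.

Orient $G$ acyclically with outdegrees at most $\kappa$, obtaining $\vec G$. Then $\hom(H',G)=\sum_D\hom(D,\vec G)$, summed over the acyclic orientations $D$ of $H'$.

Given $D$, take its non-sources as variables. For each source $s$, create the edge $E_s$ of non-sources reachable from $s$. Let $R_{E_s}(\phi)$ count the images of $s$ that extend $\phi$ to a homomorphism from $D[E_s+s]$ to $\vec G$. Following outgoing arcs lists these homomorphisms in time $\tilde O(n\kappa^{k-1})$.

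Every arc of $D$ lies in some $D[E_s+s]$, and the sources are independent. Hence the value is $\hom(D,\vec G)$, and there are at most $\alpha$ edges. ∎

The following simplifications take time $\tilde O(N)$.

1. If one edge is contained in another, multiply their tables and drop the smaller edge.
2. If a variable has degree one, sum it out.
3. If the query is disconnected, evaluate its components separately.
4. Suppose $y$ has degree at least two and every edge containing $y$ contains $x\ne y$. In these edges, replace the value of $y$ by the pair of values of $(x,y)$. Then delete $x$ from all but one of them. The remaining one enforces consistency.

Each rule decreases the pair (size, number of incidences) lexicographically, and none adds edges. Queries without variables are trivial. So it suffices to study *irreducible* queries: those that have a variable and admit no rule.

An irreducible query is connected and has these properties:

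* All degrees and all edge sizes are at least two.
* No edge contains another.
* For distinct variables $x,y$, some edge contains $y$ but not $x$. In particular, the two edges through a variable of degree two meet only in that variable.

Irreducibility is preserved by *duality*, which exchanges variables and edges.

## 3. Profiles and plans

### 3.1 Regularization

A *face* is a subset of an edge. A *profile* is a function $h$ from faces to $[0,1]$, with $h(\emptyset)=0$, that is monotone and submodular on the subsets of each edge. Write $h(T\mid S)=h(S\cup T)-h(S)$.

An instance is *$(h,\eta)$-regular* if the following hold.

* For each face $S$, the supports of all tables $R_E$ with $E\supseteq S$ have the same projection $P_S$ onto $S$.
* For faces $S\subseteq T$, each member of $P_S$ has at most $N^{h(T\mid S)+\eta}$ extensions in $P_T$. In particular, $|P_T|\le N^{h(T)+\eta}$.

We say that $h$ is *solvable at cost $c\ge1$* if, for every $\varepsilon>0$, there is $\eta>0$ such that $(h,\eta)$-regular instances can be evaluated in time $O(N^{c+\varepsilon})$.

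**Lemma 4.** If every profile is solvable at cost $c$, then $c(Q)\le c$. If every profile is solvable at some cost below $2$, then $c(Q)<2$.

*Proof.* We first describe a splitting procedure with a parameter $\eta>0$.

Repeatedly delete any entry of a table $R_E$ that agrees on $E\cap F$ with no entry of some other table $R_F$. With counters and a queue this takes time $\tilde O(N)$, and it preserves the value. Discard the instance if a table becomes empty. Otherwise the sets $P_S$ are well defined.

For faces $S\subseteq T$, let $d(S,T)$ be the largest number of extensions in $P_T$ of a member of $P_S$. Suppose that
$$d(S,T)>N^\eta|P_T|/|P_S|.$$
Partition $P_S$ into the members with more than $N^{\eta/2}|P_T|/|P_S|$ extensions and the rest. Split one table containing $S$ accordingly, and recurse on both instances. Their values add up to the original value.

In the first instance, $d(\emptyset,S)=|P_S|$ drops by a factor $N^{\eta/2}$. In the second, $d(S,T)$ does. All the numbers $d(\cdot,\cdot)$ lie in $[1,N]$, and none ever increases. So the recursion has depth $O(1/\eta)$ and produces $O_\eta(1)$ instances.

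In a final instance, put $g(S)=\log_N|P_S|$. Then $d(S,T)\le N^{g(T)-g(S)+\eta}$. The function $g$ is monotone, takes values in $[0,1]$, and vanishes on $\emptyset$. For subsets $S,T$ of one edge we have $|P_{S\cup T}|\le |P_S|\,d(S\cap T,T)$, so $g$ is submodular up to an additive error $\eta$. Call such a function an *$\eta$-profile*.

Now, for each profile $h$, choose $\eta_h>0$ and an algorithm for $(h,\eta_h)$-regular instances. Its exponent is at most $c+\varepsilon$ for the first assertion, and below $2$ for the second. The profiles form a compact set. Cover it by finitely many open sup-norm balls, with centers $h$ and radii $\eta_h/3$.

The sets of $\eta$-profiles are compact and decrease to the set of profiles as $\eta\to0$. So, for small enough $\eta$, the chosen balls cover all $\eta$-profiles. Fix such an $\eta$ that is also smaller than all their radii. Every final instance is then $(h,\eta_h)$-regular for one of the finitely many centers, and we run the corresponding algorithm. ∎

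From now on a profile $h$ is fixed. Costs are exponents of $N$, and we suppress logarithmic factors and factors $N^{O(\eta)}$.

### 3.2 Elimination

A *chain* is a sequence of faces $F_1,\dots,F_t$. Its weight is
$$\sum_i h\bigl(F_i\mid F_i\cap(F_1\cup\dots\cup F_{i-1})\bigr).$$
Let $w(B)$ be the least weight of a chain whose union contains $B$. Nested loops along this chain produce, at cost $w(B)$, a list of assignments to $B$. The list contains the restriction of every nonzero term of the sum.

To *eliminate* a set $Z$ of variables, replace all current tables involving $Z$ by their product, summed over $Z$. If those tables use only variables of $B$, we can do this *inside $B$* at cost $w(B)$, by scanning the list projected onto their variables. Nothing is lost, because every nonzero term of the current sum extends to a nonzero term of the original sum.

The *plan* $\langle B_1;\dots;B_t\rangle$ eliminates in step $i$, inside $B_i$, the variables of $B_i$ that lie in no later $B_j$. Its cost is $\max_i w(B_i)$.

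For edges $E,F,J$, a face $S$, and any set $B$, the obvious chains give
$$w(E)\le1,\qquad w(B\cup S)\le w(B)+h(S),\qquad w(E\cup F)\le2-h(E\cap F),\tag{1}$$
$$w(E\cup F\cup J)\le3-h(E\cap F)-h\bigl(J\cap(E\cup F)\bigr).\tag{2}$$
In particular, the union of three edges through a variable $y$ has $w\le3-2h(y)$.

We also need the fractional cover bound [GM14, NPRR18]. Suppose that edge weights $\lambda_E\ge0$ total at least one at every variable of $B$. Order $B$, and let $U_x$ be the set of predecessors of $x$. Adding one variable at a time gives
$$w(B)\le\sum_{x\in B}\min_{E\ni x}h(x\mid U_x\cap E)\le\sum_E\lambda_E\sum_{x\in E\cap B}h(x\mid U_x\cap E)\le\sum_E\lambda_E.\tag{3}$$
The last step holds because the inner sum telescopes to $h(E\cap B)\le1$.

### 3.3 Matrix products

Cutting into square blocks multiplies an $N^a\times N^b$ matrix by an $N^b\times N^c$ matrix at cost
$$\mathsf M(a,b,c)=a+b+c-(3-\omega)\min(a,b,c).$$
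This function is symmetric and nondecreasing. It is at least the sum of any two arguments, so it also pays for writing the matrices. Our rows and columns are indexed by sets $P_S$, their subsets, or their products. Entries are found by table lookups.

Let $0\le\beta\le1$ and $s\ge1+\beta$. Then
$$a,b\le1,\quad a+b\le s,\quad c\le\beta\quad\Longrightarrow\quad \mathsf M(a,b,c)\le s+(\omega-2)\beta.\tag{4}$$
To see this, raise every argument that is below $\beta$ to $\beta$. The sum of the first two remains at most $s$.

## 4. Queries of size at most ten

**Proposition 5.** If $Q$ has size at most nine, then $c(Q)\le2-1/\omega$. If $Q$ has size at most ten, or at most four edges, or at most four variables, then $c(Q)\le2-1/(\omega+1)$.

Together with Lemma 3, this gives Theorem 1(a) and (b). We list the irreducible queries and bound the cost of each profile. When the target cost is $2-\beta$, we call a variable $x$ *low* if $h(x)<\beta$.

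### 4.1 At most four variables or at most four edges

The only irreducible query on at most three variables is the triangle. On four variables, all edges are pairs or triples, and we distinguish by the number of triples.

* With no triple, the query is $C_4$, the diamond $K_4-e$, or $K_4$.
* With one triple, it is the pyramid $\{abc,at,bt,ct\}$.
* With two triples $abc,abd$, the only other possible edge is $cd$. Rule 4 applies to $a,b$.
* With three triples, there is no other edge and one variable lies in every edge. Rule 4 applies.
* With four triples, there is no other edge. We call this query the simplex.

The triangle, $C_4$, the pyramid and the simplex are self-dual. So the only further irreducible queries with at most four edges are the duals of the diamond and of $K_4$. The query $K_4$ and its dual have size ten. All the others have size at most nine.

**Triangle, simplex and diamond.** These cost at most $3/2\le 2-1/\omega$ by (3). For the diamond, use its two triangles as the plan.

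**The cycle $C_4$.** If some $h(x)\le1/2$, use the sets $E+x$ for the two edges $E$ avoiding $x$. Otherwise split the cycle into two pairs of adjacent edges. The cost is at most $3/2$, as in [AYZ97].

**The clique $K_4$** (as in [KKM00]). Choose $x$ with the largest $h(x)$. For each value of $x$, evaluate the remaining triangle by a matrix product. The cost is at most
$$h(x)+\omega\min\{h(x),1-h(x)\}\le\frac{\omega+1}2\le2-\frac1{\omega+1}.$$
The last inequality uses $\omega\le1+\sqrt2$.

**Pyramids** (cf. [AHS25]). More generally, suppose that $V=A+t$ for an edge $A$, and that the other edges are $F_i=S_i+t$ for $1\le i\le j$, where $j\in\{3,4\}$. Put $\beta=1/\omega$ if $j=3$, and $\beta=1/(\omega+1)$ if $j=4$.

We may assume $w(V)>2-\beta$. Then (1) gives $h(S_i)<\beta$, and the chain $F_1,F_2,A$ gives $h(t)+h(S_1\cup S_2)<1+\beta$.

For $j=3$, eliminate $t$ by multiplying a $P_{S_1\cup S_2}\times P_t$ matrix by a $P_t\times P_{S_3}$ matrix. By (4), this costs at most $1+(\omega-1)\beta=2-\beta$. For $j=4$, do one such product for each member of $P_{S_4}$, at total cost at most $1+\omega\beta=2-\beta$. Finish inside $A$.

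**The dual diamond.** The edges are $A=sx_1x_2$, $B=sy_1y_2$, and $F_i=x_iy_i$ for $i=1,2$. Put $\beta=1/\omega$, so that $1+\beta\le2-\beta$. Suppose that no plan costs at most $2-\beta$.

Since $V=A\cup B$, the variable $s$ is low. The plan $\langle A\cup F_1;B\cup F_2\rangle$ shows that $x_1$ or $y_2$ is low. Likewise, $x_2$ or $y_1$ is low. If $x_1,y_1$ are both low, the plan $\langle B\cup F_2;A+y_1\rangle$ shows that $y_2$ is low. The same holds with the indices exchanged. So both $x_i$ are low or both $y_i$ are low, and by symmetry we assume the former.

The chains $B,F_i,A$ give $h(y_i)+h(sx_i)<1+\beta$ for $i=1,2$. Adding these, and exchanging the indices if needed, we get
$$h(sx_1)+h(y_2)<1+\beta.$$
Eliminate $y_1$ inside $B+x_1$, at cost at most $1+\beta$. Eliminate $y_2$ at cost $\mathsf M(h(sx_1),h(y_2),h(x_2))$, which is at most $2-\beta$ by (4). Finish inside $A$.

**The dual of $K_4$.** The variables are $x_{ij}=x_{ji}$ for distinct $i,j\in\{1,2,3,4\}$. The edges are $A_i=\{x_{ij}:j\ne i\}$. Put $\beta=1/(\omega+1)$, so that $1+2\beta\le1+\omega\beta=2-\beta$. Suppose that no plan costs at most $2-\beta$.

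Let $\{i,j,k,l\}=\{1,2,3,4\}$. The plan $\langle A_i\cup A_j;A_k\cup A_l\rangle$ shows that $x_{ij}$ or $x_{kl}$ is low. Hence two low variables share an index. If $x_{ij}$ and $x_{ik}$ are low, the plan $\langle A_j\cup A_k;A_l+x_{ij}+x_{ik}\rangle$ shows that $x_{jk}$ is low. We may therefore assume that $x_{23},x_{24},x_{34}$ are low.

For distinct $i,j\in\{2,3,4\}$, put $p_{ij}=h(x_{1j}x_{ij})$. The chain $A_1,A_i,A_j$ covers $V$, so $h(x_{1i})+p_{ij}<1+\beta$. Since $p_{ji}\le h(x_{1i})+\beta$, we get
$$p_{ij}+p_{ji}<1+2\beta.$$
Thus the six numbers $p_{ij}$ sum to less than $3(1+2\beta)$. Grouping them by their first index gives $\{i,j,l\}=\{2,3,4\}$ with $p_{ij}+p_{il}<1+2\beta$.

Eliminate $x_{jl}$ by multiplying the tables of $A_j$ and $A_l$ as matrices. By (4), this costs $\mathsf M(p_{ij},h(x_{jl}),p_{il})\le1+\omega\beta$. Finish inside $A_1+x_{ij}+x_{il}$, at cost at most $1+2\beta$.

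### 4.2 Five variables and five edges

Put $\beta=1/(\omega+1)\in[1/4,1/3]$, so that $2-\beta\ge5/3$. If some edge has size four, the pyramid argument applies. So assume that all edges are pairs or triples.

Replacing every edge by its complement in $V$ preserves both non-containment properties. Here these properties imply the rest of irreducibility: they force degrees at least two, and hence at least three variables in every component. So it suffices to list the queries with at most two triples and add their complements.

* With no triple, the query is $C_5$.
* With one triple $abc$, each of $a,b,c$ is paired with $y$ or $z$. We get $Q_1$ below if $yz$ is an edge, and $Q_2$ otherwise.
* With triples $abc,cyz$, three of the four pairs between $ab$ and $yz$ are edges. This is $Q_3$.
* With triples $abc,aby$, separating $a$ from $b$ forces the edges $az,bz$. The degrees of $c,y$ then force $cy$. This is $Q_4$.

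| $i$ | $Q_i$ | Complement $Q_i'$ |
|---|---|---|
| 1 | $abc,\ ay,\ by,\ cz,\ yz$ | $yz,\ bcz,\ acz,\ aby,\ abc$ |
| 2 | $abc,\ ay,\ by,\ bz,\ cz$ | $yz,\ bcz,\ acz,\ acy,\ aby$ |
| 3 | $abc,\ cyz,\ ay,\ az,\ by$ | $yz,\ ab,\ bcz,\ bcy,\ acz$ |
| 4 | $abc,\ aby,\ az,\ bz,\ cy$ | $yz,\ cz,\ bcy,\ acy,\ abz$ |

**$C_5$ and its complement.** For $C_5$, if some $h(x)\le2/3$, use the sets $E+x$ along the path avoiding $x$. Otherwise split the cycle into paths of three and two edges, and apply (2) and (1). The cost is at most $5/3$. For the complement, use (3) with all weights $1/3$.

**$Q_2,Q_3,Q_4,Q_1',Q_3'$.** Three variables whose pairs are all faces have $w\le3/2$ by (3). Four variables whose pairs are all faces, and which include a three-element face, have $w\le5/3$: put weight $2/3$ on that face and $1/3$ on each of the three other pairs. The following plans use only sets of these two kinds:
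$$Q_2:\langle aby;bcz;abc\rangle,\qquad Q_3:\langle abcy;acyz\rangle,\qquad Q_4:\langle abz;abcy\rangle,$$
$$Q_1':\langle abyz;abcz\rangle,\qquad Q_3':\langle abcz;bcyz\rangle.$$

**$Q_1$.** The plan $\langle cyz;abcy\rangle$ costs at most $1+h(y)$, and also at most $2-h(y)+h(c)$. So it costs at most $5/3$ unless $h(y)>2/3$ and $h(c)>1/3$. In that case $\langle abyz;abcz\rangle$ costs at most $\max\{3-2h(y),2-h(c)\}<5/3$.

**$Q_2'$.** Assume $w(V)>2-\beta$. Since $V=acz\cup aby=bcz\cup aby=bcz\cup acy$, the variables $a,b,c$ are low.

The chain $yz,bcz,acz$ gives $h(z)+h(cz)<1+\beta$. Together with $h(cz)\le h(z)+\beta$, this yields $h(cz)<\frac12+\beta$. The chain $yz,aby,acy$ similarly yields $h(ay)<\frac12+\beta$.

For each pair of values of $a$ and $c$, evaluate the triangle on $y,b,z$ by a matrix product. The total cost is at most
$$h(a)+h(c)+\mathsf M\bigl(\tfrac12+\beta-h(a),\ \beta,\ \tfrac12+\beta-h(c)\bigr)=1+\omega\beta=2-\beta.$$

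**$Q_4'$.** Assume $w(V)>2-\beta$, and put $p=h(ab)$ and $q=h(cy)$. We obtain four bounds.

* Since $V=abz\cup acy=abz\cup bcy$, both $a$ and $b$ are low. So $p<2\beta$.
* The three edges through $z$ cover $V$. So $h(z)<(1+\beta)/2$.
* The chain $acy,bcy,abz$ gives $p+q<1+\beta$.
* Ending that chain with $cz$ or $yz$ instead gives $q+\max\{h(c),h(y)\}<1+\beta$. So $q<\frac23(1+\beta)$.

Let $q'=\max\{q,1-\beta\}\le\frac23(1+\beta)$ and $p'=1+\beta-q'$. Then $p\le p'\le2\beta\le\min\{q',(1+\beta)/2\}$. Eliminate $z$ by multiplying a $P_{ab}\times P_z$ matrix by a $P_z\times P_{cy}$ matrix. This costs at most
$$q'+\frac{1+\beta}2+(\omega-2)p'\le(1+\beta)\Bigl(\frac12+\frac\omega3\Bigr)\le2-\beta.$$
The last inequality is equivalent to $\omega\le5/2$. Finish inside $abcy$, which has $w\le5/3$.

By Lemma 4, this proves Proposition 5. ∎

## 5. Queries of size at most twelve

**Proposition 6.** Every query of size at most twelve has $c(Q)<2$.

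There are finitely many such queries, so this and Lemma 3 give Theorem 1(c).

Take a counterexample $Q$ of least size and, subject to that, with the fewest incidences. It is irreducible. Let it have $v$ variables and $e$ edges. By Proposition 5,
$$(v,e)\in\{(5,6),(5,7),(6,5),(6,6),(7,5)\}.$$
By Lemma 4, some profile $h$ is not solvable at any cost below $2$. We derive a contradiction.

Call a set $B$ *small* if $w(B)<2$. Subsets of small sets are small. No plan consists only of small sets; in particular, $V$ is not small.

### 5.1 Three basic facts

**(F1)** *Every variable has $0<h(x)<1$. Hence an edge plus one variable is small, and so is the union of two intersecting edges.*

If $h(x)=0$, try all values of $x$ and solve a smaller query for each. If $h(x)=1$, multiply the tables of two edges through $x$. By (1), the product has $N^{1+O(\eta)}$ entries, and again we obtain a smaller query. By minimality, either case would make $h$ solvable at a cost below $2$. The second sentence follows from (1).

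**(F2)** *If $E,F$ are edges and $E\cup F$ is not small, then $E\cap F=\emptyset$, and every edge $J$ satisfies $h(J\cap E)+h(J\cap F)\le1$.*

This follows from (F1) and the chain $E,J,F$.

**(F3)** *Suppose that the variables not yet eliminated satisfy $\sum_x h(x)\le2$, and that some three of them do not occur together in any current table. Then the evaluation can be finished at a cost below $2$.*

Call the three variables $x,y,z$, and try all values of the others. What remains is a triangle, which takes one matrix product. The total cost is at most $2-(3-\omega)\min\{h(x),h(y),h(z)\}<2$.

### 5.2 All edges are pairs

Here $Q$ is a connected graph of minimum degree at least two, so $v\le e$.

If $(v,e)=(6,6)$, then $Q$ is a cycle. If $(v,e)=(5,6)$, it is a theta graph or two triangles sharing a vertex. In each case, deleting one variable $x$ leaves a forest. Eliminate the forest from its leaves, inside sets of the form $E+x$. These sets are small, a contradiction.

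If $(v,e)=(5,7)$, some variable has degree two. Eliminate it inside the union of its two edges, which is small. The other four variables span five original edges, so they contain a 4-cycle. These four variables do not form a small set. Applying (F2) to two opposite edges of the cycle shows that their $h$-values sum to at most $2$. Every current table has two variables, so (F3) gives a contradiction.

From now on, let $E$ be a largest edge, with $|E|\ge3$, and put $W=V\setminus E$. By (F1), $|W|\ge2$. Also $|W|\le4$.

### 5.3 The case $|W|=2$

Let $W=yz$. Some edge $F$ contains $W$, since otherwise $\langle E+y;E+z\rangle$ is a plan. By (F2), $F=yz$.

Every edge other than $E,F$ contains exactly one of $y,z$. Let $d_y$ and $d_z$ be the numbers of these two kinds, so that $d_y+d_z\le5$. Let $L$ be the union of the sets $J\cap E$ over the edges $J$ through $y$.

The plan $\langle F\cup L;E+z\rangle$ forces $h(L)=1$. By (F2) and subadditivity,
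$$1\le d_y\,(1-h(y)).$$
The same inequality holds for $z$. By (F1), $d_y,d_z\ge2$. Hence $d_y,d_z\le3$, and so $h(y),h(z)\le2/3$.

Eliminate $y$ by multiplying a $P_E\times P_y$ matrix by the table of $F$. This costs at most
$$\mathsf M(1,\tfrac23,\tfrac23)=(2\omega+1)/3<2.$$
Finishing inside $E+z$ gives a contradiction.

### 5.4 The case $|W|=3$

Here $v\ge6$. So either $e=5$, or $v=e=6$ and $|E|=3$.

**Claim.** *If $e=6$, we may choose $E$ so that $W$ contains a variable of degree two.*

Suppose first that some variable $z$ has degree two. If a triple avoids $z$, choose that triple. Otherwise there are at most two triples, and hence at most 14 incidences. Then at least four variables have degree two, and every triple avoids one of them.

Suppose instead that no variable has degree two. Then all degrees and all edge sizes equal three. Apply (3) to $V$ with all weights $1/3$. Since $V$ is not small, equality holds throughout, for every ordering. So, for every $x$ and every $U\subseteq V\setminus\{x\}$, the number $h(x\mid U\cap F)$ is the same for all edges $F\ni x$.

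Let $F\ni x$ and $\emptyset\ne U\subseteq F\setminus\{x\}$. Pick $y\in U$ and an edge $F'$ containing $x$ but not $y$. Then $h(x\mid U)=h(x\mid U\cap F')$. Induction on $|U|$ gives $h(x\mid U)=h(x)$. Now (3) shows that $\sum_xh(x)\le2$. Only six of the twenty triples of variables are edges, so (F3) gives a contradiction. This proves the claim.

There are three subcases.

#### (i) Two variables of $W$ share no edge

Write $W=\{y,u,z\}$, where $y$ and $z$ share no edge. Let $B_y$ and $B_z$ be the unions of the edges through $y$ and through $z$. The plan $\langle B_y;B_z;E+u\rangle$ shows that one of them, say $B_y$, is not small.

By (F1), $y$ has degree at least three, and some edge $F$ contains $yu$. Since $B_y\subseteq E\cup F$, fact (F2) gives $F=yu$.

The variable $z$ lies in at least two further edges, and $e\le6$. So $y$ has degree exactly three and $z$ has degree exactly two. The variable $u$ needs a second edge, and it cannot lie in both edges through $z$. The edges are therefore
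$$E,\quad F=yu,\quad S_1+y,\quad S_2+y,\quad J=S+u+z,\quad J'=T+z,$$
with $S_1,S_2,S,T\subseteq E$.

Since $B_y=F\cup S_1\cup S_2$ is not small, $h(S_1\cup S_2)=1$. By (F2), $h(S_i)\le1-h(y)$ and $h(S)\le1-h(u)$. In particular, $h(y)\le1/2$. Each of the following possibilities gives a contradiction.

* If $h(u)\le1/2$, eliminate $z$ inside $J\cup J'$. Eliminate $y$ by multiplying a $P_E\times P_y$ matrix by the table of $F$, at cost at most $\mathsf M(1,\frac12,\frac12)<2$. Finish inside $E+u$.
* If $h(S\cup T)<1$, use $\langle J\cup J';F\cup S\cup T;E+y\rangle$.
* Otherwise $h(T)\ge1-h(S)\ge h(u)>1/2$. Then $w(E+y+z)\le2-h(T)+h(y)<2$. Use $\langle F\cup J;E+y+z\rangle$.

#### (ii) Every pair in $W$ lies in an edge, but $W$ does not

Some $z\in W$ has degree two. For $e=6$ this is the claim. For $e=5$, it holds because the four edges other than $E$ have at most eight incidences with $W$.

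Write $W=\{x,y,z\}$. Let $F_x\supseteq xz$ and $F_y\supseteq yz$ be the edges through $z$, and let $F\supseteq xy$ be an edge. The plan $\langle F_x\cup F_y;E\cup F\rangle$ and (F2) force $F=xy$.

At most two edges remain, and each meets $W$ in exactly $x$ or exactly $y$. If none contained $y$, then $\langle F_x\cup F_y;E+x\rangle$ would be a plan of small sets. The same holds with $x$ and $y$ exchanged. So there are exactly two remaining edges, $J_x\ni x$ and $J_y\ni y$.

Suppose that $h(y)>1/2$. Then $B=F_y\cup F\cup J_y$ is small by (2). If $F_x$ meets $E$, use $\langle B;E\cup F_x\rangle$. Otherwise $F_x\subseteq B$, and we use $\langle B;E+x\rangle$. Both are contradictions. Thus $h(y)\le1/2$, and likewise $h(x)\le1/2$.

Put $S=E\cap(F_x\cup F_y)$ and $\sigma=1-h(S)$. The chain $F_x,F_y,E$ covers $V$, so $\sigma\ge h(z)>0$.

Eliminate $z$ inside $F_x\cup F_y$ and multiply in the table of $F$. This gives a table $K$ on $S+x+y$. For each $s\in P_S$, form a matrix whose rows are the extensions of $s$ in $P_E$, whose columns are $P_x$, and whose entries come from $R_{J_x}$. Multiply it by $K(s,\cdot,\cdot)$. This eliminates $x$ at total cost at most
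$$h(S)+\mathsf M(\sigma,\tfrac12,\tfrac12)=2-(3-\omega)\min\{\sigma,\tfrac12\}<2.$$
Finishing inside $E+y$ gives a contradiction.

#### (iii) Some edge contains $W$

By (F2), $W$ is itself an edge. The other three or four edges have the form $S_i\cup T_i$, with $\emptyset\ne S_i\subseteq E$ and $\emptyset\ne T_i\subseteq W$. Put $p_i=h(S_i)$ and $q_i=h(T_i)$. These numbers are positive, and $p_i+q_i\le1$ by (F2).

If there are four such edges, we may assume $T_3=T_4$. To see this, let $W=\{x,y,z\}$, where $z$ has degree two. We can eliminate $z$ inside a small set, so $E+x+y$ is not small, and $h(xy)=1$. Hence no $T_i$ contains $xy$. The three sets $T_i$ avoiding $z$ are therefore each $\{x\}$ or $\{y\}$, and two of them coincide.

Put $T=T_3$. Put $S=S_3\cup S_4$ if there are four such edges, and $S=S_3$ otherwise. In both cases, $p=h(S)$ and $q=h(T)$ satisfy
$$q<1,\qquad p\le2(1-q).\tag{5}$$

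Index $R_E$ by its projections to $S_1,S_2,S$, and index $R_W$ by its projections to $T_1,T_2,T$. The value becomes
$$\sum\Phi(s_1,s_2,s)\,A_1(s_1,t_1)\,A_2(s_2,t_2)\,A(s,t)\,\Psi(t_1,t_2,t).$$
The six indices range independently over the corresponding sets $P_{S_1},\dots,P_T$. The arrays $\Phi$ and $\Psi$ each have at most $N$ nonzero entries. Entries of the three matrices are available by lookup.

*Applying* $A_1$ to $\Phi$ means summing over $s_1$, which replaces that index by $t_1$. The other applications are analogous. By sparsity, applying any set of the matrices to $\Phi$ costs at most one plus the sum of their $q$-values. Applying them to $\Psi$ costs at most one plus the sum of their $p$-values. Once each matrix has been applied to one side, the value is an inner product.

No procedure of this kind can cost less than $2$. This has three consequences.

1. Applying $A$ to $\Phi$ and $A_1,A_2$ to $\Psi$ shows that $p_1+p_2\ge1$. Hence $q_1+q_2\le1$. Relabel so that $q_1\le q_2$.
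2. Apply $A_1$ and $A$ to $\Phi$. Then apply $A_2$ to the result by looping over all $(t_1,t,s_2,t_2)$. Both steps cost at most $1+q_1+q$. So $q\ge1-q_1$.
3. Suppose that $q_1+q_2<1$. Then $q_1<1/2$, so $q>1/2$, and $p<1$ by (5). Applying $A_1,A_2$ to $\Phi$ and $A$ to $\Psi$ would then cost less than $2$. So $q_1+q_2=1$.

It follows that $p_i=1-q_i$ for $i=1,2$. Thus, with $\mu=q_1\le1/2$,
$$q_1=p_2=\mu,\qquad p_1=q_2=1-\mu.$$
By (5), $\nu=\min\{p,q\}\le2/3$.

If $\nu=q$, apply $A$ to $\Phi$ and $A_2$ to $\Psi$. Then apply $A_1$ to the first result by fast matrix multiplication, with rows indexed by $(s_2,t)$.

If $\nu=p$, apply $A$ to $\Psi$ and $A_1$ to $\Phi$. Then apply $A_2$ to the first result in the same way, with rows indexed by $(t_1,s)$.

In both cases the sparse steps cost at most $5/3$, and the matrix product costs
$$\mathsf M(\mu+\nu,1-\mu,\mu)=1+\nu+(\omega-2)\mu\le\frac53+\frac{\omega-2}2<2.$$
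This is a contradiction.

### 5.5 The case $|W|=4$

Now $v=7$, $e=5$, and every edge has at most three variables. So there are 14 or 15 incidences.

**Fourteen incidences.** All variables have degree two, and the edge sizes are $3,3,3,3,2$. Any two edges share at most one variable. Two triples are disjoint from the pair, and each of them must meet all three other triples. So the edges are
$$F=aa',\quad A=ax_1x_2,\quad B=a'y_1y_2,\quad C=tx_1y_1,\quad D=tx_2y_2.$$
If $h(y_1y_2)<1$, use $\langle C\cup D;B\cup F;A\cup y_1y_2\rangle$. If $h(y_1y_2)=1$, then (2) gives $w(C\cup D\cup B)\le2-h(t)$, and we use $\langle C\cup D\cup B;A\cup F\rangle$. Either plan consists of small sets.

**Fifteen incidences.** All edges are triples. One variable $t$ has degree three, and the rest have degree two. No variable of degree two lies in two edges through $t$, since rule 4 would apply. No two variables lie in the same pair of edges. So the edges are
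$$X=x_1x_2x_3,\qquad Y=y_1y_2y_3,\qquad F_i=tx_iy_i\quad(i=1,2,3).$$

The chain $X,F_i,Y$ covers $V$, so $h(x_i)+h(y_i)\le1$. For $\{i,j,k\}=\{1,2,3\}$, consider the plan
$$\langle X\cup F_i;\ Y\cup F_k;\ F_j+x_k+y_i\rangle.$$
Its first two sets are small, so the third is not. The chain $F_j,tx_k,ty_i$ then gives $h(x_k\mid t)+h(y_i\mid t)\ge1$. Summing,
$$6\le\sum_{i\ne k}\bigl(h(x_k\mid t)+h(y_i\mid t)\bigr)\le2\sum_i\bigl(h(x_i)+h(y_i)\bigr)\le6.$$

Equality holds throughout. So conditioning on $t$ changes none of the values $h(x_i),h(y_i)$, and $h(x_k)+h(y_i)=1$ for all $i,k$. Thus all $h(x_i)$ equal one number $\gamma$, and all $h(y_i)$ equal $1-\gamma$. Exchanging $X$ and $Y$ if needed, assume $\gamma\ge1/2$. Then
$$w(X\cup F_1\cup F_2)\le3-h(x_1)-h(tx_2)=3-2\gamma-h(t)<2.$$
The plan $\langle Y\cup F_3;X\cup F_1\cup F_2\rangle$ consists of small sets. This last contradiction proves Proposition 6 and completes the proof of Theorem 1. ∎

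## 6. Five-vertex patterns

We now prove Theorem 2. Let $D$ be an acyclic orientation of a pattern. Call a vertex set $B$ *rooted* if $|B|\le4$ and some vertex reaches all of $B$ within $D[B]$. Equivalently, $|B|\le 4$ and $D[B]$ has exactly one source.

As in [BPS20], the homomorphisms from a rooted $D[B]$ to $\vec G$ can be listed in expected time $O(m\kappa^2)$. One chooses an arc and then at most two out-neighbors. If $D$ has a tree decomposition into rooted bags, the usual dynamic program with hashing therefore computes $\hom(D,\vec G)$ in the same time.

**Lemma 7.** Every acyclic orientation $D$ of a graph $H\ne K_5$ on at most five vertices has a tree decomposition into rooted bags.

*Proof.* Every clique of $H$ is rooted. If the neighborhood of some vertex is a clique, delete that vertex and use induction. Then attach its closed neighborhood to a bag containing that clique.

Otherwise $H$ is not chordal. So it is $C_5$, or $C_4$, or an induced $C_4$ with a fifth vertex adjacent to two opposite vertices of the cycle.

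*The 5-cycle.* An oriented odd cycle contains a directed path $x\to y\to z$. Let the cyclic order be $x,y,z,q,p$.

* If $p$ is a sink, use the bags $pxyz$ and $pqz$.
* If $q$ is a sink, use $xyzq$ and $xpq$.
* Otherwise use $xyz$ and $xpqz$.

Each bag induces a path with no internal sink, so it is rooted.

*The other cases.* There are nonadjacent vertices $a,c$, both adjacent to every vertex of $Z=V(H)\setminus\{a,c\}$. If $Z+a$ and $Z+c$ are rooted, use these two bags.

Otherwise assume by symmetry that $D[Z+a]$ has two sources $b,d$. They are nonadjacent, so they lie in $Z$, and both point to $a$. The bag $acb$ is rooted at $b$ or $c$, and the bag $acd$ is rooted at $d$ or $c$. It remains to place the third vertex $u$ of $Z$, if there is one.

* If $u$ is adjacent to $b$ or $d$, those arcs point to $u$. Add $u$ to the corresponding bag or bags.
* Otherwise, if $u$ is a source, add the bag $acu$.
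* Otherwise $a$ or $c$ points to $u$. Add $u$ to the bag $acb$. ∎

Let $H\ne K_5$ be a connected five-vertex pattern. Its number of copies is a linear combination of homomorphism counts from its quotients, and none of these is $K_5$. So Lemma 7 gives the bound $O(m\kappa^2)$.

For $K_5$ we use the standard reduction from cliques to triangles [NP85]. For each arc $u\to v$ of $\vec G$, count the triangles among the at most $\kappa$ common out-neighbors of $u$ and $v$ by matrix multiplication. This counts each $K_5$ exactly once, in total expected time $O(m\kappa^{\omega+\varepsilon})$. Theorem 2 follows. ∎
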